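# Common Voting Rules as Maximum Likelihood Estimators: A Proof with Two Counterexamples

Claude

*Autonomous unpublished manuscript*

## Abstract

A voting rule can be read as a statistical procedure. Some winner or ranking is correct, the votes are independent noisy observations of it, and the rule reports the outcome that makes the votes most probable. Conitzer and Sandholm determined which common rules admit this reading. Scoring rules do, both for winners and for rankings. Single transferable vote (STV) does for rankings only. Bucklin, Copeland, maximin and ranked pairs do for neither. We give a simpler proof of this classification. The original proof builds a separate counterexample for each of five rules, and ours needs two in all. An election with nine votes settles Bucklin and STV, and a single three-row table of margins settles Copeland, maximin and ranked pairs.

## 1 Introduction

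Groups vote to reconcile conflicting tastes, and they also vote to pool information. In the second case there is a correct answer, which each voter perceives imperfectly. Once we specify how voters err, every collection of votes has a maximum likelihood estimate (MLE) of that answer, and so a model of noise defines a voting rule.

This idea goes back to Condorcet [2], whose model Young [9] showed to yield Kemeny's rule. Conitzer and Sandholm [4] posed the converse question: *which of the familiar rules arise from some model with independent, identically distributed votes?* Their answer is the classification tabulated in Section 5. Conitzer, Rognlie and Xia [3] and Pivato [7] later described the MLE rules in general, as rules that maximize a sum of scores.

Most of the work in [4] lies in the negative results. An MLE rule that returns the same outcome for two electorates must return it for their union. Five unrelated examples, with fifteen profiles between them, show that five rules fail this test. Some of these failures also follow from the characterization theorems of Young [8] and of Young and Levenglick [10]. Those theorems are much harder than the examples, and we do not use them.

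Our proof makes two simplifications:

- **One example serves Bucklin and STV.** It has three candidates and nine votes. Neither rule has to be evaluated on the first electorate, because we let the noise model choose the outcome there. This device comes from the proof that no Condorcet-consistent rule passes the test for winners [10, 6]. The nine-vote form of that proof is due to Kardel; see [11, Proposition 2.5] and [1]. We alter one of Kardel's votes so that the example also defeats Bucklin.

- **One example serves Copeland, maximin and ranked pairs**, for winners and rankings at once. Its two electorates differ in only four margins, and each rule is checked in a few lines. To our knowledge this example is new.

For the positive results we claim only economy. The STV model and the winner model for scoring rules are those of [4] in logarithmic form, and the ranking model is a minor variant of theirs.

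Section 2 fixes the definitions. Section 3 proves the positive results and Section 4 the negative ones. No proof relies on an outside result.

## 2 Definitions

### 2.1 Voting rules

There are $m$ *candidates*. A *vote* is a strict ranking of them, and we write $abc$ for $a \succ b \succ c$. A *profile* is a nonempty finite multiset of votes, and $V_1+V_2$ is the union of two profiles. The *margin* $\mu(x,y)$ is the number of votes placing $x$ above $y$ minus the number placing $y$ above $x$. If it is positive, $x$ *beats* $y$.

Each rule below produces a ranking, whose top candidate is the winner.

- *Scoring rules.* Fix $\alpha_1\ge\dots\ge\alpha_m$. A vote gives $\alpha_i$ points to its $i$th candidate, and candidates are sorted by decreasing total score. Plurality, Borda and veto are examples.

- *STV.* Repeatedly delete a candidate who is the favorite, among those remaining, of the fewest votes. The ranking is the order of deletion, reversed.

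- *Bucklin.* The *level* of a candidate is the least $l$ such that more than half of the votes have it in their top $l$. Lower levels come first. Within level $l$, candidates who are in the top $l$ of more votes come first.

- *Maximin.* Candidates are sorted by increasing *worst defeat*, which for $x$ is $\max_{y\ne x}\mu(y,x)$.

- *Copeland.* The score of $x$ is the number of candidates it beats minus the number that beat it. Higher scores come first.

- *Ranked pairs.* Go through the pairs $(x,y)$ by decreasing margin, and lock $x\succ y$ unless it forms a cycle with the pairs already locked.

An *outcome* is a winner or a ranking, depending on the problem. We write $\rho(V)$ for the set of outcomes that the rule $\rho$ can return on $V$, over all ways of breaking ties.

### 2.2 Noise models

A *noise model* gives, for each outcome $s$, a probability distribution $P(\cdot\mid s)$ on votes. The *likelihood* of $s$ on $V$ is $\prod_{v\in V}P(v\mid s)$, and $\mathrm{MLE}(V)$ is the nonempty set of outcomes that maximize it. The model *fits $\rho$ up to $N$* if

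$$\mathrm{MLE}(V)\subseteq\rho(V)\quad\text{for every profile } V \text{ with at most } N \text{ votes.}$$

As in [4], the model need not reproduce any particular way of breaking ties. A rule is *MLEWIV* (an MLE for the winner under i.i.d. votes) if, with winners as outcomes, for every $N$ some model fits it up to $N$. It is *MLERIV* if the same holds with rankings as outcomes.

The dependence on $N$ is implicit in [4], where the STV model has parameters that must be very small relative to one another. It cannot be removed, as was shown in [3] (see Proposition 1). Among our positive results only the one for STV uses it. Our negative results hold even with this freedom, so they also exclude models that are independent of $N$.[^1]

## 3 Rules that are maximum likelihood estimators

All three noise models come from one standard observation (compare [3, 7]).

**Lemma 1** *Let $f(v,s)$ be a real function of a vote and an outcome that is unchanged when the candidates are renamed in both. Then there is a noise model for which $\mathrm{MLE}(V)$ is the set of maximizers of $\sum_{v\in V}f(v,s)$.*

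**Proof**: Renaming can carry any outcome to any other, and it permutes the votes. Hence $Z=\sum_v 2^{f(v,s)}$, summed over all $m!$ votes, does not depend on $s$. Take $P(v\mid s)=2^{f(v,s)}/Z$. ∎

**Theorem 1** *Every scoring rule is MLEWIV and MLERIV. In each case one model gives $\mathrm{MLE}(V)=\rho(V)$ for all $V$.*

**Proof**: Let $\alpha(v,c)$ be the number of points that $v$ gives to $c$. For winners take $f=\alpha$, so that the sum in Lemma 1 is the candidate's score.

For rankings take $f(v,c_1\cdots c_m)=-\sum_i i\,\alpha(v,c_i)$, so that the sum is $-\sum_i i\cdot\mathrm{score}(c_i)$. If a candidate precedes one with a higher score, exchanging them increases this sum. All rankings sorted by decreasing score give the same sum, so they are exactly the maximizers. ∎

**Theorem 2** *STV is MLERIV.*

**Proof**: Given a ranking $s=c_1\cdots c_m$ and a profile with at most $N$ votes, let $t_i$ count the votes whose favorite among $c_1,\dots,c_i$ is $c_i$. The quantity $-\sum_i t_i(N+1)^i$ is a sum over votes of the kind in Lemma 1. Since $0\le t_i\le N$, its maximizers minimize $(t_m,\dots,t_1)$ lexicographically.

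If $s$ is not an STV ranking, then for some $j<i$ the candidate $c_j$ is the favorite among $c_1,\dots,c_i$ of fewer than $t_i$ votes. Exchanging $c_i$ and $c_j$ lowers $t_i$ and preserves $t_m,\dots,t_{i+1}$. So $s$ is not a maximizer. ∎

The next statement is not part of the classification and is not used later. It confirms, for our definition, the finding of [3] that Theorem 2 needs the bound on the number of votes.

**Proposition 1** *With three candidates, no single model fits the STV ranking up to every $N$.*

**Proof**: Suppose one does. Every vote $v$ occurs in some profile whose only outcome is a prescribed $s$, so all $P(v\mid s)$ are positive. Let $V$ have an odd number of votes, with first places shared equally, and let $xyz\in\mathrm{STV}(V)$. Then $xyz$ is the only outcome on $kV+\{xyz,yxz\}$ for every $k\ge1$. Taking $k$th roots of likelihoods and letting $k\to\infty$ gives $xyz\in\mathrm{MLE}(V)$.

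Now let $U=\{abc,bca,cab\}$ and $W=\{acb,bac,cab\}$. By the above, $abc$ and $bca$ are both MLEs on $U$ and on $W+2U$. They therefore have equal likelihood on $W$. Also by the above, $abc$ is an MLE on $W$, and hence so is $bca$. But $c$ beats $b$ on $W$, so $bca\notin\mathrm{STV}(W)$. ∎

## 4 Rules that are not maximum likelihood estimators

We use a one-sided form of the test in [4].

**Lemma 2** *Suppose a model fits $\rho$ up to $|V_1|+|V_2|$. If $s\in\mathrm{MLE}(V_1)$ and $\rho(V_2)=\{s\}$, then $s\in\rho(V_1+V_2)$. In particular, this conclusion holds if $\rho(V_1)=\rho(V_2)=\{s\}$.*

**Proof**: Whenever $\rho(V_i)=\{s\}$, the nonempty set $\mathrm{MLE}(V_i)$ equals $\{s\}$. So $s$ maximizes the likelihood on both $V_1$ and $V_2$. It therefore maximizes their product, which is the likelihood on $V_1+V_2$. ∎

Our first example handles the two rules that depend on positions in the votes.

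**Theorem 3** *Bucklin is neither MLEWIV nor MLERIV, and STV is not MLEWIV.*

**Proof**: Suppose a model fits the rule up to 9. Let $V_1$ consist of two copies of each of $abc$, $bca$ and $cab$, and pick any $s\in\mathrm{MLE}(V_1)$. Name the candidates $x,y,z$ as follows.

- If $s$ is a ranking, let $s=xyz$.
- If $s$ is a winner, let $x=s$, and let the two votes of $V_1$ that end in $x$ read $zyx$.

Put $V_2=\{xyz,\ xyz,\ yzx\}$. On $V_2$ the only Bucklin ranking is $xyz$ and the only STV winner is $x$. By Lemma 2, $x$ must be a possible winner on $V_1+V_2$.

Since $V_1$ puts each candidate twice in each position, the nine votes give these counts:

| | $x$ | $y$ | $z$ |
|---|---|---|---|
| ranked first | 4 | 3 | 2 |
| ranked in the top two | 6 | 7 | 5 |

Under Bucklin, no count in the first row is a majority, and $y$ wins on the second row. Under STV, $z$ is deleted, its two votes $zyx$ pass to $y$, and $y$ wins by five to four. In both cases we have a contradiction. ∎

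The other three rules depend only on margins, so we may specify a profile by its margins. By McGarvey's construction [5], any even margins can be realized. Indeed, if $w$ lists the candidates other than $x$ and $y$, and $\bar w$ is its reverse, then the two votes $xyw$ and $\bar wxy$ add 2 to $\mu(x,y)$ and leave all other pairs unchanged.

Two ideas lie behind the second example. First, $e$ is held down by $c$ in one electorate and by $d$ in the other, so its defeats do not accumulate in the union. Second, the triangle $a,c,e$ is a cycle in both electorates, but in opposite directions, so it affects the Copeland scores only in the union.

**Theorem 4** *None of Copeland, maximin and ranked pairs is MLEWIV or MLERIV.*

**Proof**: Take profiles with the following values of $\mu/2$.

| | $(a,b)$ | $(b,c)$ | $(c,d)$ | $(d,e)$ | $(a,d)$ | $(b,e)$ | $(b,d)$ | $(a,c)$ | $(c,e)$ | $(e,a)$ |
|---|---|---|---|---|---|---|---|---|---|---|
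| $V_1$ | 10 | 11 | 12 | 1 | 1 | 1 | 0 | 1 | 8 | 7 |
| $V_2$ | 10 | 11 | 12 | 4 | 1 | 1 | 0 | −2 | −3 | −1 |
| $V_1+V_2$ | 20 | 22 | 24 | 5 | 2 | 2 | 0 | −1 | 5 | 6 |

*Copeland.* The first seven columns have the same signs in every row, and contribute $2,1,0,-1,-2$ to the scores of $a,b,c,d,e$. In $V_1$ and $V_2$ the last three columns form a cycle and contribute nothing, so the ranking is $abcde$. In the union they add 2 to the score of $c$ and subtract 2 from that of $a$, giving $cbade$.

*Maximin.* In every row the first three entries are the largest in absolute value, so $b,c,d$ come last, in that order. The worst defeats of $a$ and $e$ are $7$ and $8$ in $V_1$, $2$ and $4$ in $V_2$, and $6$ and $5$ in the union. The ranking is $aebcd$ on $V_1$ and $V_2$, and $eabcd$ on the union.

*Ranked pairs.* In every row the first three columns lock $a\succ b\succ c\succ d$, so only the place of $e$ is open. In $V_1$ the next pair locked is $c\succ e$, which blocks $e\succ a$, and $d\succ e$ is locked later. In $V_2$ the next pair locked is $d\succ e$. Both give $abcde$. In the union the next pair locked is $e\succ a$, giving $eabcd$.

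Thus each rule has a unique ranking on $V_1$, headed by $a$, and the same unique ranking on $V_2$, yet $a$ cannot win on $V_1+V_2$. Lemma 2 now excludes a fitting model, both for winners and for rankings.[^2] ∎

Theorems 2 and 3 show that MLERIV does not imply MLEWIV. The converse implication fails for hybrid rules, as observed in [4].

**Corollary 1** *Choose the winner by plurality, or by any MLEWIV rule under which a candidate heading every vote is the only winner. Delete the winner from the votes, and rank the others by Bucklin, Copeland, maximin or ranked pairs. The resulting rule is MLEWIV but not MLERIV.*

**Proof**: Its winners are those of an MLEWIV rule. For rankings, put a new candidate at the head of every vote in the proof of Theorem 3 or 4. That candidate heads every outcome and the others are ranked as before, so the same contradiction arises. ∎

## 5 Conclusions and future research

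Theorems 1–4 and Corollary 1 give the classification of Conitzer and Sandholm.

| | **MLERIV** | **not MLERIV** |
|---|---|---|
| **MLEWIV** | scoring rules | hybrids (Corollary 1) |
| **not MLEWIV** | STV | Bucklin, Copeland, maximin, ranked pairs |

The five negative cases rest on two examples, one of which is a small change to a known nine-vote election. We leave two questions open. Is there a single example, as easy to check as these, that serves all five rules? And how few votes suffice to show that each of the three margin-based rules is not MLERIV? For the corresponding paradox about Condorcet-consistent winners among three candidates, the exact threshold is known [1].

[^1]: Allowing a separate model for each exact number of votes would change nothing. For the rules above, replicating a profile alters neither $\rho(V)$ nor $\mathrm{MLE}(V)$. So a model that works for exactly $N!$ votes fits up to $N$.

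[^2]: The examples cover every number of candidates treated in [4], and all larger numbers. Theorem 3 extends to all $m\ge3$ by appending the extra candidates, in a fixed order, to every vote. Theorem 4 extends to all $m\ge5$ by letting the $j$th candidate, for $j\ge6$, lose to each earlier one with $\mu/2=j+7$ in both profiles. The new candidates then finish last, in order, and do not disturb the others. For maximin and ranked pairs with $m=4$, delete $b$ and set the $(a,c)$ entry to 10 in both profiles. The rankings are then those found in the proof, with $b$ removed.
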